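\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp thresholds for complete and almost complete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of positive integers such that $\sum_{a\in A}\|\theta a\|=\infty$ for every $\theta\notin\Z$. Erd\H{o}s conjectured that every large integer is a sum of distinct elements of $A$, provided that the number of elements of $A$ in $(x,2x]$ tends to infinity. Fan proved this, and showed that five elements in each interval $(2^j,2^{j+1}]$ are enough. We determine the optimal number: it is five, because four elements are not enough. We also prove that three elements in each interval are enough to represent almost every integer, and that two are not. For the intervals $(d^j,d^{j+1}]$ the two thresholds are $2d(d-1)+1$ and $d(d-1)+1$.

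The positive results follow from a density theorem for subset sums of real sequences. This theorem also gives a density form of Komornik's conjecture. For every non-Pisot $q$ between $1$ and the golden ratio and every $\varepsilon>0$, the gaps longer than $\varepsilon$ between sums of distinct powers of $q$ occupy a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

Given a set or a sequence $A$ of positive real numbers, let $P(A)$ be the set of its finite subset sums, including $0$. A set $A$ of positive integers is \emph{complete} if $P(A)$ contains every sufficiently large integer. We call it \emph{almost complete} if
$$\lim_{L\to\infty}\ \inf_{t\geq 0}\frac{|P(A)\cap[t,t+L]|}{L}=1.$$
In particular, the subset sums of an almost complete set have density one and contain arbitrarily long runs of consecutive integers.

There is an arithmetic obstruction to both properties. Write $\|x\|$ for the distance from $x$ to the nearest integer. If $\sum_{a\in A}\|\theta a\|$ converges for some $\theta\notin\Z$, then after finitely many elements are deleted every subset sum $n$ satisfies $\|\theta n\|<1/10$. Such integers have density at most $1/2$. One therefore assumes that
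\begin{equation}
\label{divergence}
\sum_{a\in A}\|\theta a\|=\infty\qquad\textrm{for every }\theta\in\R\setminus\Z.
\end{equation}
In 1961 Erd\H{o}s \cite{Erdos} conjectured that (\ref{divergence}) implies completeness whenever $|A\cap(x,2x]|\to\infty$. Fan \cite{Fan} recently proved the conjecture, and showed that a bounded number of elements per dyadic interval suffices. His work leaves open the optimal form of the theorem.

To state the problem, fix an integer $d\geq 2$ and call $I_j:=(d^j,d^{j+1}]$ the $j$-th \emph{block}. We say that a set $A$ of positive integers is \emph{$M$-admissible} if it satisfies (\ref{divergence}) and $|A\cap I_j|\geq M$ for all large $j$.

\begin{problem}
\label{the problem}
Let $d=2$. What is the least $M$ for which every $M$-admissible set is complete?
\end{problem}

Admissibility survives the deletion of finitely many elements. So the answer is unchanged if one asks for \emph{strong} completeness, that is, completeness of every cofinite subset. To our knowledge the answer was known only to lie between $2$ and $5$, see \cite{Fan}. We solve Problem \ref{the problem} for every $d$, together with its analogue for almost completeness.

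\begin{thm}
\label{main theorem}
Let $d\geq 2$ and $M\geq1$ be integers.
\begin{itemize}
\item[(a)] Every $M$-admissible set is complete if and only if $M\geq 2d(d-1)+1$.
\item[(b)] Every $M$-admissible set is almost complete if and only if $M\geq d(d-1)+1$.
\end{itemize}
For $d=2$ the two thresholds are $5$ and $3$.
\end{thm}

\begin{remark}
The sufficiency in (a) is due to Fan. We include a proof because it is a short consequence of the argument for (b). The new statements are the necessity in (a) and both halves of (b). Our counterexamples satisfy much more than (\ref{divergence}): for no $\theta\notin\Z$ does $\|\theta a\|$ tend to zero along $A$. Hence the thresholds stay the same under Cassels' stronger hypothesis $\sum_{a\in A}\|\theta a\|^2=\infty$.
\end{remark}

The positive part of Theorem \ref{main theorem} comes from a result about real sequences. Throughout, $\lambda$ denotes Lebesgue measure.

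\begin{thm}
\label{density theorem}
Let $a_1\leq a_2\leq\cdots$ be positive real numbers and put $S_k:=a_1+\cdots+a_k$. Suppose that for some $c>0$ and all large $k$
\begin{equation}
\label{growth}
a_k\geq cS_k\qquad\textrm{and}\qquad a_k+a_{k+1}\leq S_k.
\end{equation}
Let $\varepsilon>0$, and suppose that $\sum_k\|\xi a_k\|=\infty$ for every real $\xi$ with $\xi\varepsilon\notin\Z$. Then the set $E:=P((a_k))+[0,\varepsilon)$ satisfies
$$\lim_{L\to\infty}\ \inf_{t\geq0}\frac{\lambda(E\cap[t,t+L])}{L}=1.$$
\end{thm}

This theorem applies to expansions in non-integer bases. For $q>1$ and an integer $m\geq1$ consider the discrete set
$$X_m(q):=\Big\{\sum_{i=0}^n\epsilon_iq^i:\ n\geq0,\ \epsilon_i\in\{0,1,\ldots,m\}\Big\}.$$
A \emph{gap} of $X_m(q)$ is an open interval between two consecutive elements. Komornik \cite{Kom} conjectured that the lengths of the gaps of $X_1(q)$ tend to zero for every non-Pisot $q$ below the golden ratio. We do not settle this conjecture, but we obtain its density form on the whole conjectured range.

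\begin{cor}
\label{spectrum corollary}
Let $1<q<\frac{m+\sqrt{m^2+4}}{2}$. Then $q$ is not a Pisot number if and only if, for every $\varepsilon>0$, the union of the gaps of $X_m(q)$ that are longer than $\varepsilon$ meets $[0,T]$ in a set of measure $o(T)$.
\end{cor}

Section \ref{preliminaries} collects some classical facts. Theorem \ref{main theorem} is proved in Section \ref{main section}, assuming Theorem \ref{density theorem}. Theorem \ref{density theorem} and its corollary are proved in Section \ref{density section}, and Section \ref{last section} discusses the limits of the method. The rest of this introduction describes earlier work.

The conjecture of Erd\H{o}s grew out of a theorem of Cassels \cite{Cas}. Later Bergelson and Simmons \cite{BerSim} gave a general criterion for completeness. It splits $A$ into several parts whose subset sums have bounded gaps, and one part satisfying (\ref{divergence}). Fan's proof refines this strategy. The results of Cassels and Fan are as follows.

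\begin{thm}
Let $A$ be a set of positive integers.
\begin{itemize}
\item \textup{(Cassels)} If $|A\cap(x,2x]|/\log\log x\to\infty$ and $\sum_{a\in A}\|\theta a\|^2=\infty$ for every $\theta\notin\Z$, then $A$ is complete.
\item \textup{(Fan)} If $|A\cap(2^j,2^{j+1}]|\geq5$ for all large $j$ and \textup{(\ref{divergence})} holds, then $A$ is complete.
\end{itemize}
\end{thm}

On the side of density, Ruzsa \cite{Ruz} proved that the subset sums of an increasing integer sequence have a density whenever $a_{k+1}\leq2a_k$ for all large $k$. His theorem does not identify its value.

The study of the gaps of $X_m(q)$ began with Erd\H{o}s, Jo\'o and Komornik \cite{EJK}. Building on work of Erd\H{o}s and Komornik \cite{EK} and of Akiyama and Komornik \cite{AK}, Feng \cite{Feng} proved the following.

\begin{thm}
\label{Feng theorem}
Let $q>1$.
\begin{itemize}
\item $X_m(q)$ has arbitrarily short gaps if and only if $q<m+1$ and $q$ is not Pisot.
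\item If $q<\sqrt{m+1}$ and $q^2$ is not Pisot, then the lengths of the gaps of $X_m(q)$ tend to zero.
\end{itemize}
\end{thm}

In its range, Corollary \ref{spectrum corollary} strengthens the first statement: short gaps not only exist, they fill almost all of the half-line. Our proofs use neither of the last two theorems.

\section{Preliminaries}
\label{preliminaries}

A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates lie in the open unit disc. This includes the integers greater than $1$. The following two facts are needed only for Corollary \ref{spectrum corollary}. They are due to Pisot \cite{Pis} and Garsia \cite{Gar} respectively.

\begin{thm}
\label{Pisot theorem}
If $q>1$ and $\sum_{i\geq0}\|\xi q^i\|^2<\infty$ for some real $\xi\neq0$, then $q$ is a Pisot number.
\end{thm}

\begin{thm}
\label{Garsia theorem}
If $q$ is a Pisot number, then the lengths of the gaps of $X_m(q)$ are bounded away from zero.
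\end{thm}

We also need two well known elementary lemmas. The second goes back to Eggleston \cite{Egg}.

\begin{lemma}
\label{covering lemma}
Let $L,x_1,\ldots,x_n$ be positive, with $x_{k}\leq L+x_1+\cdots+x_{k-1}$ for $1\leq k\leq n$. Then the intervals $s+[0,L]$ with $s\in P(x_1,\ldots,x_n)$ cover $[0,L+x_1+\cdots+x_n]$.
\end{lemma}

\begin{proof}
Use induction and the fact that $[0,\ell]\cup[x,x+\ell]=[0,x+\ell]$ when $0<x\leq\ell$.
\end{proof}

\begin{lemma}
\label{countable lemma}
Suppose that $x_j\to\infty$ and that $x_{j+1}/x_j$ is bounded. Then only countably many $\theta\in\R$ satisfy $\|\theta x_j\|\to0$.
\end{lemma}

\begin{proof}
For such a $\theta$ let $n_j$ be an integer nearest to $\theta x_j$. Then $|n_{j+1}-n_jx_{j+1}/x_j|<1/2$ for all $j$ from some index $j_0$ onwards. So the pair $(j_0,n_{j_0})$ determines every later $n_j$, and hence determines $\theta=\lim n_j/x_j$.
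\end{proof}

\section{Proof of Theorem \ref{main theorem}}
\label{main section}

Put $w:=d(d-1)$. The proof has four parts. The first three produce a $2w$-admissible set that is not complete, and a $w$-admissible set that is not almost complete. The fourth deduces the positive statements from Theorem \ref{density theorem}.

The counterexamples are built in long stages, and the elements of the $i$-th stage are close to multiples of an integer $b_i$. The recurrence linking the $b_i$ is chosen so that errors modulo one cannot die out. A similar mechanism produces weak mixing in symbolic systems with large partial quotients, as in \cite{CFM}.

\medskip
\noindent\textbf{(1) Construction of the set $A$.}
\medskip

Let $\nu\in\{1,2\}$ and $M:=\nu w$. Fix a positive integer $J$ with $d^J\geq M$, and put
$$V:=(J+1)M^2,\qquad\delta_i:=10^{-i-1}\quad(i\geq1).$$
We choose integers $m_i$, $b_i$ and $\rho_i$ recursively, starting from $b_0=3$ and $\rho_0=1$. Once $m_i$ is chosen, $b_i$ is the unique integer with
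$$d^{m_i}-b_{i-1}<b_i\leq d^{m_i},\qquad b_i\equiv\rho_{i-1}\pmod{b_{i-1}}.$$
For $i\geq1$ the $i$-th stage $A_i$ consists of two kinds of elements.
\begin{itemize}
\item The elements of the first kind are $d^sb_i-vb_{i-1}$, where $0\leq s\leq J$ and $0\leq v<M$.
\item The elements of the second kind are, for each $j$ with $m_i+J\leq j\leq m_{i+1}-2$, the $M$ smallest multiples of $b_i$ that exceed $d^j$.
\end{itemize}
Thus $A_1,\ldots,A_{i-1}$ are determined as soon as $m_i$ is. We take $m_i$ so large that $m_i\geq m_{i-1}+J+2$ when $i\geq2$, that
\begin{equation}
\label{scale separation}
(V+2)b_{i-1}\leq\delta_ib_i,
\end{equation}
that
\begin{equation}
\label{total sum}
\sum_{a\in A_1\cup\cdots\cup A_{i-1}}a\leq(\nu+\delta_i)b_i,
\end{equation}
and that there is a prime $k_i$ which does not divide $b_i$ and satisfies
\begin{equation}
\label{prime choice}
(1-3\delta_i)b_i\leq k_ib_{i-1}\leq(1-2\delta_i)b_i.
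\end{equation}
We then set $\rho_i:=k_ib_{i-1}$.

All of these requirements hold for large $m_i$. This is clear for (\ref{scale separation}). In (\ref{total sum}) the sum is empty if $i=1$. Otherwise only the elements of the second kind in $A_{i-1}$ depend on $m_i$, and those attached to the index $j$ are at most $d^j+Mb_{i-1}$. So as $m_i\to\infty$ the sum is at most
$$M\sum_{j=0}^{m_i-2}d^j+O(m_i)\leq\frac{M}{d(d-1)}d^{m_i}+O(m_i)=(\nu+o(1))b_i.$$
Finally, by the prime number theorem, (\ref{prime choice}) eventually holds for at least two primes greater than $\sqrt{b_i}$. At most one of them divides $b_i$.

Let $A:=\bigcup_{i\geq1}A_i$. By (\ref{scale separation}) an element of the first kind satisfies
$$d^{m_i+s}\geq d^sb_i-vb_{i-1}>d^s(d^{m_i}-Mb_{i-1})>d^{m_i+s-1},$$
so it lies in $I_{m_i+s-1}$. An element of the second kind attached to $j$ lies in $I_j$, because $Mb_i\leq d^{m_i+J}\leq d^j$. Hence $A_i$ occupies the blocks $I_j$ with $m_i-1\leq j\leq m_{i+1}-2$, and $A$ has exactly $M$ elements in $I_j$ for every $j\geq m_1-1$.

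By construction, for $i\geq1$ there is an integer $N_i$ with
\begin{equation}
\label{recurrence}
b_{i+1}=N_ib_i+k_ib_{i-1},\qquad0\leq N_i\leq b_{i+1}/b_i.
\end{equation}
Since $\gcd(b_0,b_1)=1$ and $k_i\nmid b_i$, induction gives $\gcd(b_i,b_{i+1})=1$ for every $i$.

\medskip
\noindent\textbf{(2) The set $A$ satisfies (\ref{divergence}).}
\medskip

Suppose that $\|\theta a\|\to0$ as $a\to\infty$ in $A$. We show that $\theta\in\Z$. Let $e_i\in(-1/2,1/2]$ be congruent to $\theta b_i$ modulo one, and put
$$u_i:=|e_i|\,b_{i+1}/b_i.$$

We claim that $u_i\to0$. Take $i$ so large that $\|\theta a\|\leq1/(2d^2)$ for all $a\in A_i$. In each block occupied by $A_i$ choose an element of the form $nb_i$, beginning with $b_i$ itself. Successive multipliers $n$ have ratio less than $d^2$. If $n|e_i|\leq1/(2d^2)$, then the next multiplier $n'$ has $n'|e_i|<1/2$, and therefore $n'|e_i|=\|\theta n'b_i\|\leq1/(2d^2)$. So $n|e_i|=\|\theta nb_i\|$ for every chosen element. The last one exceeds $d^{m_{i+1}-2}\geq b_{i+1}/d^2$. Thus $u_i\leq d^2\max_{a\in A_i}\|\theta a\|$, which proves the claim.

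By (\ref{recurrence}) the number $e_{i+1}-N_ie_i-k_ie_{i-1}$ is an integer. From (\ref{scale separation}), (\ref{prime choice}) and (\ref{recurrence}) we have
$$|e_{i+1}|\leq\delta_iu_{i+1},\qquad N_i|e_i|\leq u_i,\qquad(1-3\delta_i)u_{i-1}\leq k_i|e_{i-1}|\leq u_{i-1}.$$
So for large $i$ this integer is zero, and
$$(1-3\delta_i)u_{i-1}\leq u_i+\delta_iu_{i+1}.$$
Writing $U_i:=\sup_{l\geq i}u_l$, we obtain
$$U_{i-1}\leq\frac{1+\delta_i}{1-3\delta_i}\,U_i$$
for all large $i$. The product of these factors converges and $U_i\to0$. It follows that $U_i=0$ for large $i$. Then $\theta b_i$ and $\theta b_{i+1}$ are integers, and coprimality gives $\theta\in\Z$. Hence $A$ is $M$-admissible.

\medskip
\noindent\textbf{(3) The missing sums.}
\medskip

Let $Q_i:=P(A_1\cup\cdots\cup A_i)$, with $Q_0=\{0\}$. The elements of later stages exceed $b_i$, so
\begin{equation}
\label{initial segment}
P(A)\cap[0,b_i]\subseteq Q_i.
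\end{equation}
By the definition of $A_i$ and (\ref{total sum}), every element of $Q_i$ is congruent modulo $b_i$ to a number
\begin{equation}
\label{residue form}
p-vb_{i-1},\qquad\textrm{where}\quad p\in Q_{i-1},\quad0\leq p\leq(\nu+\delta_i)b_i,\quad0\leq v\leq V.
\end{equation}

Suppose first that $\nu=2$. Put $\gamma_0:=1$, and let $\gamma_i$ be the least integer greater than $\delta_ib_i$ that is congruent to $\gamma_{i-1}$ modulo $b_{i-1}$. We show by induction that
\begin{equation}
\label{two classes}
\textrm{no element of }Q_i\textrm{ is congruent to }\gamma_i\textrm{ or to }\gamma_i+\rho_i\textrm{ modulo }b_i.
\end{equation}
This holds for $i=0$. Let $i\geq1$ and $y\in\{\gamma_i,\gamma_i+\rho_i\}$. Since $b_{i-1}$ divides $\rho_i$, we have $y\equiv\gamma_{i-1}\pmod{b_{i-1}}$. By (\ref{scale separation}) and (\ref{prime choice}),
$$\delta_ib_i<y\leq(1-\delta_i)b_i+b_{i-1}<b_i-Vb_{i-1}.$$
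Suppose that a number of the form (\ref{residue form}) is congruent to $y$ modulo $b_i$. Then
$$p=y+vb_{i-1}+Nb_i$$
for some integer $N$. Here $\delta_ib_i<y+vb_{i-1}<b_i$ and $0\leq p\leq(2+\delta_i)b_i$, so $N\in\{0,1\}$. As $b_i\equiv\rho_{i-1}\pmod{b_{i-1}}$, the element $p$ of $Q_{i-1}$ is congruent to $\gamma_{i-1}$ or to $\gamma_{i-1}+\rho_{i-1}$ modulo $b_{i-1}$. This contradicts the induction hypothesis and proves (\ref{two classes}).

By (\ref{initial segment}) no $\gamma_i$ with $i\geq1$ belongs to $P(A)$. Moreover $\gamma_i>b_{i-1}\to\infty$. So $A$ is not complete.

Now suppose that $\nu=1$. Let $R_i$ be the number of residue classes modulo $b_i$ that meet $Q_i$. The numbers (\ref{residue form}) lie in $R_{i-1}$ classes modulo $b_{i-1}$, and in the interval $[-Vb_{i-1},(1+\delta_i)b_i]$. By (\ref{scale separation}) each class has at most $(1+2\delta_i)b_i/b_{i-1}$ members in this interval. Therefore
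$$\frac{R_i}{b_i}\leq(1+2\delta_i)\frac{R_{i-1}}{b_{i-1}}\leq\cdots\leq\frac13\prod_{l\geq1}(1+2\delta_l)<\frac12.$$
By (\ref{initial segment}), fewer than half of the integers in $[0,b_i)$ belong to $P(A)$. So $A$ is not almost complete.

\medskip
\noindent\textbf{(4) The positive statements.}
\medskip

The idea of partitioning $A$ and treating countably many exceptional frequencies in turn comes from \cite{BerSim,Fan}. Let $t=w$ in case (a) and $t=0$ in case (b). Let $A$ satisfy (\ref{divergence}) and have at least $w+1+t$ elements in $I_j$ for every $j\geq j_0$. We discard the elements of $A$ that are at most $d^{j_0}$.

Choose $x_j\in A\cap I_j$ for each $j\geq j_0$. By Lemma \ref{countable lemma} the set
$$\Theta:=\Big\{\theta\in(0,1):\sum_j\|\theta x_j\|<\infty\Big\}$$
is countable. We divide the other elements of each block into $t$ \emph{reserved} elements, $w$ \emph{retained} elements, and the remaining \emph{spare} ones. If $\Theta$ is empty the division is arbitrary. Otherwise let $\theta_1,\theta_2,\ldots$ be a sequence in $\Theta$ in which each element occurs infinitely often. We choose successive finite intervals $W_1,W_2,\ldots$ of block indices as follows.

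For $j\in W_i$, reserve the $t$ elements of $(A\cap I_j)\setminus\{x_j\}$ with the smallest values of $\|\theta_ia\|$, and retain any $w$ of the others. Since $t\leq w$, the reserved elements carry at most half of the sum of $\|\theta_ia\|$ over $(A\cap I_j)\setminus\{x_j\}$. By (\ref{divergence}) we can take $W_i$ so long that the retained and spare elements of its blocks satisfy $\sum\|\theta_ia\|\geq2$. If the retained elements contribute at least $1$, we do nothing more.

Otherwise the spare elements contribute at least $1$, and some sum $z_i$ of distinct spare elements from these blocks has $\|\theta_iz_i\|\geq1/4$. Indeed, if no single element works, then each $\theta_ia$ differs from an integer by less than $1/4$. The differences of one sign have total size at least $1/2$, and we add them one at a time until the total size first reaches $1/4$.

We start $W_{i+1}$ at an index $j$ beyond $W_i$ for which $d^j$ exceeds every $z_l$ defined so far. Blocks whose indices lie in no $W_i$ are divided arbitrarily.

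Let $a_1\leq a_2\leq\cdots$ list the $x_j$, the retained elements and the $z_i$, with multiplicity. Every subset sum of $(a_k)$ is a sum of distinct unreserved elements of $A$. By construction $\sum_k\|\theta a_k\|=\infty$ for every $\theta\notin\Z$. Each block $I_j$ with $j\geq j_0$ contains $w+1$ or $w+2$ terms, which gives the first inequality in (\ref{growth}).

For the second, let $a_{k+1}\in I_j$ with $j$ large. The terms $a_1,\ldots,a_{k-1}$ include all terms from blocks before $I_{j-1}$, and at least $w$ terms from $I_{j-1}$. Therefore
$$S_{k-1}\geq(w+1)\frac{d^j-d^{j_0}}{d-1}-d^{j-1}=d^{j+1}+\frac{d^{j-1}}{d-1}-O(1)\geq a_{k+1}.$$
So Theorem \ref{density theorem} applies with $\varepsilon=1$, and the unreserved elements form an almost complete set. This proves (b).

In case (a), the reserved elements in the blocks before $I_j$ have sum at least
$$w\,\frac{d^j-d^{j_0}}{d-1}=d^{j+1}-L,\qquad\textrm{where }L:=d^{j_0+1}.$$
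By Lemma \ref{covering lemma}, every non-negative integer is a sum of distinct reserved elements plus an integer in $[0,L]$. The subset sums of the unreserved elements contain $L+1$ consecutive integers. Hence $A$ is complete. \qed

\section{Proof of Theorem \ref{density theorem}}
\label{density section}

Fix $k_0$ such that (\ref{growth}) holds for $k\geq k_0$. Then $c\leq1/2$, and for these $k$
\begin{equation}
\label{consequences}
a_{k+1}\leq\frac{a_k}{c},\qquad S_k-a_{k+1}\geq cS_k,\qquad\frac{S_{k+1}}{2}\leq S_k\leq(1-c)S_{k+1}.
\end{equation}
In particular $a_k$ grows exponentially. In this section implied constants depend only on $c$.

Let $f_k$ be the indicator function of $E_k:=P(a_1,\ldots,a_k)+[0,\varepsilon)$, so that
$$f_{k+1}(y)=\max\{f_k(y),f_k(y-a_{k+1})\}.$$
The two copies of $E_k$ in $E_{k+1}$ overlap on a long interval. Wherever they disagree there is a gain in density, which we measure by
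$$r_k:=\frac1{S_k}\int_0^{S_k}\Big[\big(f_{k+1}(y)-f_k(y)\big)+\big(f_{k+1}(y+a_{k+1})-f_k(y)\big)\Big]dy.$$
Both differences in the integrand are non-negative. We first show that these gains are summable. This makes $f_k$ nearly periodic with each of the periods $a_k$ and $a_{k+1}$. The rest of the proof is an approximate version of the periodicity theorem of Fine and Wilf \cite{FW}.

The proof of the first lemma uses a random choice of digits, as in the theory of random $\beta$-expansions \cite{DdV}, and a variation estimate in the style of Lasota and Yorke \cite{LY}.

\begin{lemma}
\label{gain lemma}
We have $\sum_{k\geq k_0}r_k<\infty$.
\end{lemma}

\begin{proof}
Put $\eta:=c/2$. Let $p_k$ be the function that equals $0$ on $(-\infty,a_{k+1})$, increases linearly from $\eta$ to $1-\eta$ on $[a_{k+1},S_k]$, and equals $1$ on $(S_k,\infty)$. Fix a large $N$. Let $\psi_N$ be the uniform probability density on $[0,S_N]$, and for $k_0\leq k<N$ define
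\begin{equation}
\label{folding}
\psi_k(y):=\big((1-p_k)\psi_{k+1}\big)(y)+\big(p_k\psi_{k+1}\big)(y+a_{k+1}).
\end{equation}
Each $\psi_k$ is a piecewise polynomial probability density supported in $[0,S_k]$. Note that
\begin{equation}
\label{both digits}
1-p_k(y)\geq\eta\quad\textrm{and}\quad p_k(y+a_{k+1})\geq\eta\qquad\textrm{for }y\in[0,S_k].
\end{equation}

Let $v_k$ be the total variation of $\psi_k$ on $\R$, so that $\sup\psi_k\leq v_k/2$. The function $p_k$ has two jumps of size $\eta$, and elsewhere its slope is at most $1/(cS_k)$. Applying the product rule to the two terms of (\ref{folding}) gives
$$v_k\leq v_{k+1}+2\Big(2\eta\sup\psi_{k+1}+\frac1{cS_k}\Big)\leq(1+c)v_{k+1}+\frac2{cS_k}.$$
By (\ref{consequences}) we get $S_kv_k\leq(1-c^2)S_{k+1}v_{k+1}+2/c$. Since $S_Nv_N=2$, it follows that $S_kv_k\leq2/c^3$ for all $k$.

Next we bound $\psi_k$ from below. Let $H:=\lceil4/c^3\rceil$, and choose a positive integer $D$ with $(1-c)^D\leq1/(2H)$. Let $k_0\leq k\leq N-D$ and $l:=k+D$. Divide $[0,S_l]$ into $H$ equal closed intervals $K$. Then
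$$1=\int\psi_l\leq S_l\max_K\inf_K\psi_l+\frac{S_lv_l}{H}\leq S_l\max_K\inf_K\psi_l+\frac12.$$
So $\psi_l\geq1/(2S_l)$ on one of these intervals $K$. By Lemma \ref{covering lemma}, the midpoint of $K$ lies in $s+[0,S_k]$ for some $s=\sum_{k<i\leq l}\epsilon_ia_i$ with $\epsilon_i\in\{0,1\}$. As $S_k\leq S_l/(2H)$, we have $s+[0,S_k]\subseteq K$.

Given $y\in[0,S_k]$, put $y_j:=y+\sum_{k<i\leq j}\epsilon_ia_i\in[0,S_j]$. By (\ref{folding}) and (\ref{both digits}) we have $\psi_j(y_j)\geq\eta\,\psi_{j+1}(y_{j+1})$ for $k\leq j<l$. Hence
\begin{equation}
\label{lower bound}
\psi_k(y)\geq\frac{\eta^D}{2S_l}\gg\frac1{S_k}\qquad\textrm{for }y\in[0,S_k].
\end{equation}

Finally, the numbers $\alpha_k:=\int f_k\psi_k$ lie in $[0,1]$. By (\ref{folding}),
\begin{align*}
\alpha_{k+1}-\alpha_k&=\int_0^{S_k}\big((1-p_k)\psi_{k+1}\big)(y)\,\big(f_{k+1}(y)-f_k(y)\big)\,dy\\
&\quad+\int_0^{S_k}\big(p_k\psi_{k+1}\big)(y+a_{k+1})\,\big(f_{k+1}(y+a_{k+1})-f_k(y)\big)\,dy.
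\end{align*}
For $k_0\leq k<N-D$, (\ref{both digits}) and (\ref{lower bound}) show that $\alpha_{k+1}-\alpha_k\gg r_k$. Summing over these $k$ and letting $N\to\infty$ proves the lemma.
\end{proof}

Let $g_k$ be the $a_k$-periodic function that agrees with $f_k$ on $[0,a_k)$, and put
$$s_k:=\frac1{a_k}\int_0^{a_k+a_{k+1}}|g_{k+1}-g_k|.$$

\begin{lemma}
\label{periodic lemma}
For $k>k_0$ we have $\int_0^{S_k}|f_k-g_k|\ll S_kr_{k-1}$. Moreover $\sum_ks_k<\infty$.
\end{lemma}

\begin{proof}
Comparing both terms with $f_{k-1}(y)$, we see that
$$\int_0^{S_{k-1}}|f_k(y+a_k)-f_k(y)|\,dy\leq S_{k-1}r_{k-1}.$$
A point of $[0,S_k]$ is brought into $[0,a_k)$ by at most $1/c$ subtractions of $a_k$, and each subtraction lands in $[0,S_{k-1}]$. Telescoping gives the first assertion.

Since $a_k+a_{k+1}\leq S_k$, we have
$$a_ks_k\leq\int_0^{S_k}\big(|g_{k+1}-f_{k+1}|+|f_{k+1}-f_k|+|f_k-g_k|\big)\ll S_k(r_{k-1}+r_k).$$
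The second assertion now follows from Lemma \ref{gain lemma}.
\end{proof}

We write $e(x):=e^{2\pi ix}$. For an $a$-periodic function $h$, the norms $\|h\|_1$, $\|h\|_2$ and the Fourier coefficients $\hat h(\xi)$, $\xi\in a^{-1}\Z$, are taken with respect to normalised Lebesgue measure on a period.

We need an operator that changes the period. Let $0<a\leq b\leq a/c$. Let $Y$ be the sum of two independent random variables, uniform on $[0,3a]$ and on $[0,b]$. Then $Y$ is uniformly distributed modulo $a$ and also modulo $b$. For an $a$-periodic $h$, define the $b$-periodic function $Th$ by
$$(Th)(Y)=\E\big[h(Y)\,\big|\,Y\bmod b\big].$$
The operator $T$ is a contraction in $L^1$ and in $L^2$, and it preserves the property $0\leq h\leq1$. For $h\in L^2$ and $\zeta\in b^{-1}\Z$ we have
\begin{equation}
\label{matrix}
\widehat{Th}(\zeta)=\sum_{\xi\in a^{-1}\Z}\tau(\xi,\zeta)\hat h(\xi),\qquad\textrm{where}\quad\tau(\xi,\zeta):=\E\,e\big((\xi-\zeta)Y\big).
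\end{equation}
We say that $\xi\in a^{-1}\Z$ and $\zeta\in b^{-1}\Z$ are \emph{linked}, and write $\xi\sim\zeta$, if $|\xi-\zeta|<1/(2b)$. A point of either lattice is linked to at most one point of the other.

\begin{lemma}
\label{operator lemma}
Let $h$ be bounded, measurable and $a$-periodic.
\begin{itemize}
\item[(i)] If $h'$ is bounded, measurable and $b$-periodic, then $\|h'-Th\|_1\leq\frac{16}{a}\int_0^{a+b}|h'-h|$.
\item[(ii)] For each $\zeta$ we have $\sum_{\xi\not\sim\zeta}|\tau(\xi,\zeta)\hat h(\xi)|\ll\sup_\xi\|\xi b\|\,|\hat h(\xi)|$.
\item[(iii)] Summing over all pairs that are not linked,
$$\sum_{\xi\not\sim\zeta}\big|\tau(\xi,\zeta)\,\hat h(\xi)\,\widehat{Th}(\zeta)\big|\ll\|h\|_2^2-\|Th\|_2^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
The density of $Y$ at $y$ is $\lambda([0,3a]\cap[y-b,y])/(3ab)$. It is supported in $[0,3a+b]$ and is at most $1/a$. It is at least $1/(3b)$ on $K:=[a,2a+b]$.

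(i) The function $\phi:=h'-h$ satisfies
$$\phi(y)=\phi(y-a)+\phi(y-b)-\phi(y-a-b).$$
Hence $\int_0^{X+a}|\phi|\leq4\int_0^X|\phi|$ whenever $X\geq a+b$. Using this twice,
$$\|h'-Th\|_1\leq\E|\phi(Y)|\leq\frac1a\int_0^{3a+b}|\phi|\leq\frac{16}a\int_0^{a+b}|\phi|.$$

(ii) Let $\xi\not\sim\zeta$. Since $\xi a$ and $\zeta b$ are integers,
\begin{equation}
\label{off diagonal}
|\tau(\xi,\zeta)|=\frac{|\sin(3\pi\zeta a)|}{3\pi a|\xi-\zeta|}\cdot\frac{|\sin(\pi\xi b)|}{\pi b|\xi-\zeta|}\leq\frac{\|\zeta a\|\,\|\xi b\|}{ab(\xi-\zeta)^2}.
\end{equation}
Both lattices have spacing at least $1/b$. So if we fix either variable and sum over the points of the other lattice that are not linked to it, then
\begin{equation}
\label{kernel}
\sum\frac1{ab(\xi-\zeta)^2}\leq\frac{2b}{a}\sum_{n\geq0}\frac1{(n+1/2)^2}\ll1.
\end{equation}
These two bounds give (ii).

(iii) Put $h':=Th$, $\phi:=h'-h$ and $\Delta:=\|h\|_2^2-\|h'\|_2^2$. Conditional expectation is an orthogonal projection, so
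$$\Delta=\E|\phi(Y)|^2\geq\frac1{3b}\int_K|\phi|^2.$$
For $y\in[a,2a]$ we have $|h(y+b)-h(y)|=|\phi(y+b)-\phi(y)|$. For $y\in[a,a+b]$ we have $|h'(y+a)-h'(y)|=|\phi(y+a)-\phi(y)|$. All the arguments of $\phi$ here lie in $K$. Therefore $\|h(\cdot+b)-h\|_2^2\ll\Delta$ and $\|h'(\cdot+a)-h'\|_2^2\ll\Delta$. Parseval's identity and the inequality $|e(x)-1|\geq4\|x\|$ now give
$$\sum_\xi\|\xi b\|^2|\hat h(\xi)|^2\ll\Delta,\qquad\sum_\zeta\|\zeta a\|^2|\widehat{h'}(\zeta)|^2\ll\Delta.$$
By (\ref{off diagonal}) the sum in (iii) is at most
$$\sum_{\xi\not\sim\zeta}\frac{\|\xi b\|^2|\hat h(\xi)|^2+\|\zeta a\|^2|\widehat{h'}(\zeta)|^2}{2ab(\xi-\zeta)^2},$$
and by (\ref{kernel}) this is $O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density theorem}]
For $k>k_0$ let $T_k$ and $\tau_k$ be the operator and the coefficients above, with $a=a_k$ and $b=a_{k+1}$. Put $\Lambda_k:=a_k^{-1}\Z$. Lemma \ref{operator lemma}(i) gives
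\begin{equation}
\label{one step}
\|g_{k+1}-T_kg_k\|_1\leq16s_k.
\end{equation}
A \emph{chain} is a sequence of points $\xi_k\in\Lambda_k$, defined for all large $k$, such that $\xi_k\sim\xi_{k+1}$. We argue in three steps.

\medskip
\noindent\textbf{(1) The Fourier mass of $g_k$ concentrates on finitely many chains.}
\medskip

Let $\delta>0$, and choose $n>k_0$ with $16\sum_{k\geq n}s_k\leq\delta$. Define $h_n:=g_n$ and $h_{k+1}:=T_kh_k$ for $k\geq n$. Both $g_k$ and $h_k$ take values in $[0,1]$, so (\ref{one step}) implies
\begin{equation}
\label{g close to h}
\|g_k-h_k\|_2^2\leq\|g_k-h_k\|_1\leq\delta\qquad(k\geq n).
\end{equation}
For $\zeta\in\Lambda_{k+1}$ put
$$B_k(\zeta):=\sum_{\xi\not\sim\zeta}\big|\tau_k(\xi,\zeta)\,\hat h_k(\xi)\,\hat h_{k+1}(\zeta)\big|,\qquad B_k:=\sum_\zeta B_k(\zeta).$$
The bounds of Lemma \ref{operator lemma}(iii) telescope, so $\sum_kB_k<\infty$. If $\xi\sim\zeta$, then (\ref{matrix}) gives $|\hat h_{k+1}(\zeta)|^2\leq|\hat h_k(\xi)||\hat h_{k+1}(\zeta)|+B_k(\zeta)$, and hence
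\begin{equation}
\label{transport}
|\hat h_{k+1}(\zeta)|^2\leq|\hat h_k(\xi)|^2+2B_k(\zeta).
\end{equation}
If $\zeta$ is linked to no point of $\Lambda_k$, then $|\hat h_{k+1}(\zeta)|^2\leq B_k(\zeta)$.

Choose $l\geq n$ with $2\sum_{k\geq l}B_k\leq\delta/2$. Then choose a finite set $F_l\subset\Lambda_l$ with $\sum_{\xi\notin F_l}|\hat h_l(\xi)|^2\leq\delta/2$. For $k\geq l$ let $F_{k+1}$ consist of the points of $\Lambda_{k+1}$ that are linked to a point of $F_k$. Linking is one-to-one, so summing (\ref{transport}) gives
$$\sum_{\zeta\notin F_{k+1}}|\hat h_{k+1}(\zeta)|^2\leq\sum_{\xi\notin F_k}|\hat h_k(\xi)|^2+2B_k.$$
Thus $\sum_{\xi\notin F_k}|\hat h_k(\xi)|^2\leq\delta$ for all $k\geq l$. Together with (\ref{g close to h}) this yields
\begin{equation}
\label{concentration}
\sum_{\xi\notin F_k}|\hat g_k(\xi)|^2\leq4\delta\qquad(k\geq l).
\end{equation}
The cardinality of $F_k$ is non-increasing, so it is eventually constant. From then on $F_k$ consists of the $k$-th terms of a fixed finite collection of chains.

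\medskip
\noindent\textbf{(2) The contribution of a single chain.}
\medskip

Let $(\xi_k)$ be a chain. We claim that
\begin{equation}
\label{chain claim}
|e(\xi_k\varepsilon)-1|\,|\hat g_k(\xi_k)|\to0.
\end{equation}
Put $\theta_k:=a_{k+1}|\xi_{k+1}-\xi_k|=\|\xi_ka_{k+1}\|$ and $G_k:=|\hat g_k(\xi_k)|$. Since $\sum1/a_k<\infty$, the sequence $\xi_k$ converges to some $\xi_\infty$. If $\xi_\infty\varepsilon\in\Z$ then (\ref{chain claim}) is immediate. So assume that $\xi_\infty\varepsilon\notin\Z$. We show that $G_k\to0$.

With $\phi=g_{k+1}-g_k$ we have $|g_k(y+a_{k+1})-g_k(y)|=|\phi(y+a_{k+1})-\phi(y)|$. Integrating over $[0,a_k]$ gives $\|g_k(\cdot+a_{k+1})-g_k\|_1\leq s_k$. Consequently
\begin{equation}
\label{coefficient bound}
\|\xi a_{k+1}\|\,|\hat g_k(\xi)|\leq s_k\qquad\textrm{for every }\xi\in\Lambda_k.
\end{equation}
In particular $\theta_kG_k\leq s_k$. Combining (\ref{matrix}), (\ref{one step}), (\ref{coefficient bound}) and Lemma \ref{operator lemma}(ii), we obtain
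$$\hat g_{k+1}(\xi_{k+1})=\tau_k(\xi_k,\xi_{k+1})\,\hat g_k(\xi_k)+O(s_k).$$
As $0\leq Y\leq4a_{k+1}$, we have $|\tau_k(\xi_k,\xi_{k+1})-1|\leq8\pi\theta_k$. It follows that $|G_{k+1}-G_k|\ll s_k$, so $G_k$ converges.

Suppose that the limit is positive. Then $\theta_kG_k\leq s_k$ gives $\sum\theta_k<\infty$. Since $\xi_ka_k$ is an integer, summing over the indices of the chain gives
$$\sum_k\|\xi_\infty a_k\|\leq\sum_ka_k|\xi_\infty-\xi_k|\leq\sum_ka_k\sum_{j\geq k}\frac{\theta_j}{a_{j+1}}\leq\sum_j\theta_j\frac{S_j}{a_{j+1}}\leq\frac1c\sum_j\theta_j<\infty.$$
This contradicts the hypothesis of the theorem. Hence $G_k\to0$, and (\ref{chain claim}) holds.

\medskip
\noindent\textbf{(3) From translation invariance to full density.}
\medskip

By Parseval's identity, (\ref{concentration}) and (\ref{chain claim}),
$$\limsup_{k\to\infty}\|g_k(\cdot+\varepsilon)-g_k\|_2^2\leq16\delta.$$
As $\delta$ was arbitrary, $\|g_k(\cdot+\varepsilon)-g_k\|_1\to0$.

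Let $R:=\lceil S_{k_0}/\varepsilon\rceil$. Applying Lemma \ref{covering lemma} to $a_{k_0+1},\ldots,a_k$ with $L=S_{k_0}$ shows that the sets $E_k+i\varepsilon$, $0\leq i\leq R$, cover $[0,S_k]$. So for each $y\in[R\varepsilon,a_k)$ there is an $i\in\{0,\ldots,R\}$ with $g_k(y-i\varepsilon)=1$. Therefore
$$\|1-g_k\|_1\leq\frac{R\varepsilon}{a_k}+\sum_{i=1}^R\|g_k(\cdot-i\varepsilon)-g_k\|_1\to0.$$
By Lemmas \ref{gain lemma} and \ref{periodic lemma} we conclude that
$$\omega_k:=\frac{\lambda([0,S_k]\setminus E_k)}{S_k}\to0.$$

Finally fix $k\geq k_0$. By Lemma \ref{covering lemma} the intervals $s+[0,S_k]$ with $s\in P(a_{k+1},a_{k+2},\ldots)$ cover $[0,\infty)$, and $s+E_k\subseteq E$ for each such $s$. Only finitely many of these intervals meet $[t,t+L]$. A minimal subcover of $[t,t+L]$ covers no point more than twice, so it has at most $2L/S_k+4$ members. Hence
$$\lambda([t,t+L]\setminus E)\leq(2L+4S_k)\,\omega_k\qquad\textrm{for all }t\geq0.$$
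Dividing by $L$, and letting first $L\to\infty$ and then $k\to\infty$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectrum corollary}]
If $q$ is Pisot, then by Theorem \ref{Garsia theorem} every gap is longer than some fixed $\varepsilon>0$, so the stated property fails.

Suppose that $q$ is not Pisot. Let $(a_k)$ list the powers $1,q,q^2,\ldots$, each $m$ times, so that $P((a_k))=X_m(q)$. The first inequality in (\ref{growth}) is clear. If $a_{k+1}=q^i$ with $i\geq1$, then
$$S_{k-1}\geq m\,\frac{q^i-1}{q-1}-q^{i-1}.$$
Our bound on $q$ says that $mq>q^2-1$, so the right hand side exceeds $q^i$ for large $i$. This is the second inequality in (\ref{growth}). By Theorem \ref{Pisot theorem} we have $\sum_k\|\xi a_k\|=\infty$ for every $\xi\neq0$.

Theorem \ref{density theorem} now shows that the complement of $X_m(q)+[0,\varepsilon/2)$ in $[0,\infty)$ has density zero. This complement contains the right half of every gap longer than $\varepsilon$. The gaps have bounded length by Lemma \ref{covering lemma}, so the result follows.
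\end{proof}

\section{Final comments}
\label{last section}

The exceptional set of density zero in Theorem \ref{density theorem} cannot be removed. The set built in Section \ref{main section} with $\nu=2$ has $2d(d-1)$ elements in every large block, so it satisfies (\ref{growth}) by the computation in part (4) of that section. It also satisfies (\ref{divergence}), and yet it is not complete. A proof of Komornik's conjecture must therefore use more about the powers of $q$ than the hypotheses of Theorem \ref{density theorem}.

The second inequality in (\ref{growth}) reads $a_{k+1}\leq S_{k-1}$. Lemma \ref{gain lemma} needs only $a_{k+1}\leq(1-c)S_k$ in its place. The stronger form is used in Lemma \ref{periodic lemma}, to fit two consecutive periods inside $[0,S_k]$. We do not know whether Theorem \ref{density theorem} holds under the weaker form. If it does, then Corollary \ref{spectrum corollary} extends to every $q\in(1,m+1)$.

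\begin{example}
Let $q=8/5$. This number is not an algebraic integer, so it is not Pisot. It lies between $\sqrt2$ and the golden ratio, so Theorem \ref{Feng theorem} shows only that some gaps of $X_1(q)$ are short. By Corollary \ref{spectrum corollary}, for every $\varepsilon>0$ the proportion of points of $[0,T]$ that lie within $\varepsilon$ of a sum of distinct powers of $8/5$ tends to one as $T\to\infty$.
\end{example}

\end{document}
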